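\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dfct}{def}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Duality for infinite weighted graphs]{Linear programming duality up to a summable error\\ for infinite weighted graphs}
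\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matching in an infinite weighted graph is called strongly maximal if no finite exchange of edges increases its weight. Such matchings are known to exist when the weights take finitely many rational values, and they can fail to exist otherwise. We determine what remains of matching duality for arbitrary real weights.

In a countable bipartite graph whose weights are bounded above at each vertex, there are a matching and a cover whose violations of complementary slackness have arbitrarily small \emph{sum}. The same holds for the transportation problem with arbitrary real capacities, and for half-integral matchings in every countable graph with bounded weights. For integer weights we deduce exact duality theorems. Finally, we construct an unweighted hypergraph of rank three in which no fractional matching is optimal up to a finite error.
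\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a graph, equipped with \emph{weights} $w\colon E\to\RR$ and \emph{capacities} $b\colon V\to(0,\infty)$. A \emph{packing} is a map $x\colon E\to[0,\infty)$ whose \emph{loads} $\ell_x(v):=\sum_{e\ni v}x_e$ satisfy $\ell_x(v)\leq b_v$ for all $v\in V$. A \emph{cover} is a map $y\colon V\to[0,\infty)$ such that $y(e):=\sum_{v\in e}y_v\geq w_e$ for all $e\in E$. For $b\equiv1$, the packings are the fractional matchings of $G$, and the integral packings are its matchings.

If $G$ is finite, linear programming duality equates the largest weight of a packing with the least cost $\sum_v b_vy_v$ of a cover. If $G$ is infinite, both numbers are usually infinite, and their equality says very little. One considers instead the \emph{defect}
$$\dfct(x):=\sup\Big\{\sum_{e\in E}w_e(x'_e-x_e)\ \Big|\ \text{$x'$ is a packing that differs from $x$ on finitely many edges}\Big\}$$
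of a packing $x$, and the \emph{gap}
$$\gap(x,y):=\sum_{e\in E}x_e\big(y(e)-w_e\big)+\sum_{v\in V}y_v\big(b_v-\ell_x(v)\big)$$
between $x$ and a cover $y$. Both take values in $[0,\infty]$, and $\dfct(x)\leq\gap(x,y)$. The gap vanishes exactly when $x$ and $y$ satisfy complementary slackness.

Pairs with zero gap are known to exist in several cases with unit weights. For matchings in bipartite graphs, this is the infinite K\"onig theorem, due to Podewski and Steffens \cite{PS76} for countable graphs and to Aharoni \cite{Ah84} in general. Aharoni and Ziv \cite{AZ90} treated fractional matchings in arbitrary graphs (see also \cite{AH92} for hypergraphs). Countable bipartite graphs with real capacities are at the core of the max-flow min-cut theorem of \cite{ABGPS11}.

The weighted problem was taken up by Aharoni, Berger, Georgakopoulos and Spr\"ussel \cite{ABGS08}. They proved that if $w$ takes finitely many values, all rational, then $G$ has a \emph{strongly $w$-maximal} matching, that is, a matching $M$ with $w(N\setminus M)\leq w(M\setminus N)$ for every matching $N$ such that $M\triangle N$ is finite. They also showed that this fails for irrational weights, and it clearly fails for infinitely many values: consider a star with weights $1-\frac1n$, $n\geq1$.

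These examples leave open how badly duality can fail for real weights. In the star, the defect can be made as small as one likes. In general, it is not clear that it can even be made finite. Rounding the weights to multiples of $\delta$ produces an error of order $\delta$ on \emph{each} edge, and these errors need not be summable. Compactness does not help either, since the partner of a vertex of infinite degree may escape to infinity along a sequence of finite subgraphs. In this paper, we answer this question for the packing problem on countable graphs.

\smallskip

Call $w$ \emph{locally bounded} if $\sup_{e\ni v}w_e<\infty$ for every $v\in V$.

\begin{thmintro}\label{thm:A}
Let $G$ be a countable bipartite graph with arbitrary capacities $b$ and locally bounded weights $w$, and let $\eps>0$. Then there are a packing $x$ and a cover $y$ with $\gap(x,y)\leq\eps$. If $b$ is integral, then $x$ can be chosen integral.

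In particular, $G$ has a matching $M$ such that
$$w(N\setminus M)\leq w(M\setminus N)+\eps$$
for every matching $N$ with $M\triangle N$ finite.
\end{thmintro}

No summability is required of $b$ or $w$. Neither hypothesis can be dropped. In a star with unbounded weights, and in an uncountable disjoint union of the stars described above, every fractional matching has infinite defect. A version for graphs of any cardinality, with an error prescribed at each vertex, is given in Theorem~\ref{thm:bip}.

For a finite graph, fractional matching duality reduces to the bipartite case by passing to the double cover and averaging. For infinite graphs, this reduction breaks down along infinite paths. The conclusion nevertheless holds.

\begin{thmintro}\label{thm:B}
Let $G$ be a countable graph with capacities $b\equiv1$ and weights bounded above. Then $G$ has a cover $y$ with the following property: for every $\eps>0$, there is a packing $x\colon E\to\{0,\frac12,1\}$ with $\gap(x,y)\leq\eps$.
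\end{thmintro}

Because the total error is small, it can be removed when the weights are integers.

\begin{corintro}\label{cor:C}
Assume that $w$ is integral.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:A}, there are a packing $x$ and an integral cover $y$ with $\gap(x,y)=0$, and $x$ can be chosen integral if $b$ is integral.
\item In the setting of Theorem~\ref{thm:B}, there are a half-integral packing and a half-integral cover with zero gap.
\end{enumerate}
\end{corintro}

For $w\equiv1$, this gives short proofs of the theorem of Podewski and Steffens and of the countable case of the theorem of Aharoni and Ziv. For countable bipartite graphs, it extends the theorem of \cite{ABGS08} to infinitely many weights and to real capacities.

All the above definitions make sense for hypergraphs with finite edges. Our last result shows that Theorem~\ref{thm:B} cannot be extended beyond edges of size two, even if any finite error is tolerated.

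\begin{thmintro}\label{thm:D}
There is a countable $3$-uniform hypergraph, with $w\equiv1$ and $b\equiv1$, in which every packing has infinite defect.
\end{thmintro}

One natural case is not settled here. We do not know whether the last assertion of Theorem~\ref{thm:A}, on \emph{integral} matchings, holds for countable graphs that are not bipartite.

The proof of Theorem~\ref{thm:A} uses the ascending auction of Demange, Gale and Sotomayor \cite{DGS86} and of Bertsekas \cite{Be88} (see \cite{BC89} for capacities). What is added here is that each vertex gets its own price increment, so that the auction can be continued transfinitely with a summable error. The proof of Theorem~\ref{thm:B} combines this auction with a step that reduces the difference between the two prices of a vertex in the double cover. That step is modelled on the use of Chebyshev centres in the fixed point theorem of Sine \cite{Si79} and Soardi \cite{So79}.

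\section{Preliminaries}

\begin{notation}
Graphs are simple, and $N(v)$ is the set of neighbours of $v$. We write $t^+:=\max(t,0)$, and $\|\cdot\|$ for the supremum norm. A vertex $v$ is \emph{saturated} by a packing $x$ if $\ell_x(v)=b_v$. The \emph{slack} of an edge $e$ for a cover $y$ is $y(e)-w_e$.
\end{notation}

\subsection{Defect and gap}
In this subsection, $(V,E)$ is any hypergraph with finite nonempty edges.

\begin{prop}\label{prop:dual}
Let $x$ be a packing. Then $\dfct(x)\leq\gap(x,y)$ for every cover $y$. If $\dfct(x)<\infty$, then equality holds for some cover $y$.
\end{prop}
\begin{proof}
Let $y$ be a cover with slacks $s_e\geq0$, and let $x'$ be a packing that differs from $x$ on finitely many edges. Then
$$\sum_e w_e(x'_e-x_e)=\sum_v y_v\big(\ell_{x'}(v)-\ell_x(v)\big)+\sum_e s_e(x_e-x'_e)\leq\gap(x,y).$$

Assume next that $D:=\dfct(x)<\infty$. For a finite set $F\subseteq E$, consider the finite packing problem with edge set $F$ and capacities $b^F_v:=b_v-\sum_{e\ni v,\,e\notin F}x_e$. Its value is at most $\sum_{e\in F}w_ex_e+D$. Let $y^F$ be an optimal dual solution, extended by $0$ outside $\bigcup F$. Then $y^F(e)\geq w_e$ for $e\in F$, and the inequality $\sum_v b^F_vy^F_v\leq\sum_{e\in F}w_ex_e+D$ can be rewritten as
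\begin{equation}\label{eq:finite}
\sum_{e\in F}x_e\big(y^F(e)-w_e\big)+\sum_{v}y^F_v\big(b_v-\ell_x(v)\big)\leq D.
\end{equation}
If $v$ is unsaturated, then $y^F_v\leq D/(b_v-\ell_x(v))$. If $v$ is saturated, choose $e\ni v$ with $x_e>0$. Then $y^F_v\leq w_e+D/x_e$ as soon as $e\in F$. Hence a cluster point $y$ of the net $(y^F)_F$ in the compact space $[0,\infty]^V$ has finite entries. It is a cover, and by \eqref{eq:finite} every finite partial sum of $\gap(x,y)$ is at most $D$.
\end{proof}

\begin{remark}\label{rem:integral}
If $G$ is a bipartite graph and $b$ and $x$ are integral, the finite problems above have integral optimal solutions, by total unimodularity. It then suffices to consider integral $x'$ in the definition of $\dfct(x)$. In particular, a matching in a bipartite graph is strongly $w$-maximal if and only if its defect is zero.
\end{remark}

\subsection{Matchings of finite defect}
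Call $h\colon E\to\RR$ \emph{summable} if there is a nonnegative $a\in\ell^1(V)$ with $|h_{uv}|\leq a_u+a_v$ for all $uv\in E$. The next statement is not needed for the main results, but it explains what a finite defect means. For permutations and weights of product form, a decomposition of the same shape was obtained by Marquis and Neeb \cite[Theorem~5.10]{MN17}.

\begin{corollary}
For a matching $M$ in a bipartite graph, the following are equivalent:
\begin{enumerate}
\item $M$ has finite defect.
\item $w=w^0+h$, where $M$ is strongly $w^0$-maximal and $h$ is summable.
\end{enumerate}
\end{corollary}
\begin{proof}
(1)$\Rightarrow$(2): Let $y$ be a cover with $\gap(M,y)<\infty$, and let $U$ be the set of unmatched vertices. Set $w^0_e:=y(e)$ for $e\in M$, and $w^0_e:=w_e-\sum_{v\in e\cap U}y_v$ otherwise. Replacing $y$ by $0$ on $U$ gives a cover for $w^0$ with zero gap. Let $a_v:=y_v$ for $v\in U$, and $a_v:=\frac12(y(e)-w_e)$ for $v\in e\in M$. Then $\sum_va_v=\gap(M,y)$ and $|w_{uv}-w^0_{uv}|\leq a_u+a_v$.

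(2)$\Rightarrow$(1): For every matching $N$ we have $\sum_{e\in M\triangle N}|h_e|\leq2\sum_va_v$. Now use Remark~\ref{rem:integral}.
\end{proof}

\subsection{The variational principle}
We will use Ekeland's principle in the following form.

\begin{theorem}[\cite{Ek74}]\label{thm:Ekeland}
Let $(X,d)$ be a complete metric space, let $f\colon X\to[0,\infty]$ be lower semicontinuous, and let $c_0\in X$ with $f(c_0)<\infty$. Then there is some $c\in X$ with $f(c)\leq f(c_0)$ such that $f(c')\geq f(c)-d(c,c')$ for all $c'\in X$.
\end{theorem}

\section{An ascending auction for bipartite graphs}

\begin{theorem}\label{thm:bip}
Let $G$ be a bipartite graph of any cardinality, with capacities $b$ and locally bounded weights $w$. Let $(\eps_v)_{v\in V}$ be positive numbers. Then there are a packing $x$ and a cover $y$ such that:
\begin{enumerate}
\item $y_v=0$ for every unsaturated vertex $v$.
\item $y_u+y_v\leq w_{uv}+\eps_u+\eps_v$ whenever $x_{uv}>0$.
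\end{enumerate}
If $b$ is integral, then $x$ can be chosen integral.
\end{theorem}

Let $V=I\sqcup J$ be a bipartition. We regard $I$ as a set of buyers and $J$ as a set of goods. A good $j$ is sold repeatedly, only the last $b_j$ units sold remain with their buyers, and the price rises by $\eps_j$ after every $b_j$ units. Accordingly, set
$$\pi_j(s):=\eps_j\lfloor s/b_j\rfloor\quad\text{for $j\in J$ and $s\geq0$.}$$

\begin{definition}
A \emph{record} is a family of maps $h_j\colon[0,t_j)\to N(j)$, $j\in J$, where $0\leq t_j<\infty$ and each $h_j$ has countable range and Borel fibres. To a record we associate the numbers
$$p_j:=\pi_j(t_j),\qquad p^*_i:=\sup\big(\{0\}\cup\{w_{ij}-p_j\mid j\in N(i)\}\big),$$
and we let $x_{ij}$ be the Lebesgue measure of $h_j^{-1}(i)\cap[t_j-b_j,t_j)$. The record is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(R1)] $\ell_x(i)\leq b_i$ for all $i\in I$.
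\item[(R2)] If $s\in[0,t_j)$ and $h_j(s)=i$, then $w_{ij}-\pi_j(s)\geq(p^*_i-\eps_i)^+$.
\end{enumerate}
If $b$ is integral, we require in addition that each $t_j$ be an integer and that $h_j$ be constant on the intervals $[k,k+1)$, $k\in\ZZ$.
\end{definition}

Note that $p_i^*<\infty$ by local boundedness, and that $\ell_x(j)=\min(t_j,b_j)$. Thus $x$ is a packing for every admissible record, and it is integral if $b$ is. We order records by extension of all the maps $h_j$. Passing to an extension can only increase $p$ and decrease $p^*$.

\begin{lemma}\label{lem:maxrecord}
There is a maximal admissible record.
\end{lemma}
\begin{proof}
The empty record is admissible. Let $\mathcal C$ be a nonempty chain of admissible records, and set $W_j:=\sup(\{0\}\cup\{w_{ij}\mid i\in N(j)\})$. By (R2), every member of $\mathcal C$ satisfies $t_j\leq b_j(W_j/\eps_j+1)$. Let $h_j\colon[0,t_j)\to N(j)$ be the union of the $j$-th maps of the members of $\mathcal C$. It is already the union of countably many of them, so we obtain a record. This record inherits (R2), since $p^*$ decreases under extension, and it inherits the integrality requirement.

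To check (R1), let $J_0\subseteq N(i)$ be finite and let $\delta>0$. Some member of $\mathcal C$, with lengths $t'_j$ and packing $x'$, satisfies $t_j-t'_j\leq\delta$ for all $j\in J_0$. Then $x_{ij}\leq x'_{ij}+\delta$ for $j\in J_0$, whence $\sum_{j\in J_0}x_{ij}\leq b_i+|J_0|\delta$. This proves (R1), and Zorn's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Take a maximal admissible record, and set $y_i:=p_i^*$ for $i\in I$ and $y_j:=p_j$ for $j\in J$. Clearly $y$ is a cover.

(1) If $j\in J$ is unsaturated, then $t_j<b_j$ and $y_j=0$. Assume for a contradiction that some $i\in I$ is unsaturated with $p_i^*>0$. Choose $j\in N(i)$ with $w_{ij}-p_j\geq(p_i^*-\eps_i)^+$, and set
$$\delta:=\min\big(b_i-\ell_x(i),\ b_j(\lfloor t_j/b_j\rfloor+1)-t_j\big)>0.$$
This is an integer if $b$ is integral. Extend $h_j$ by the value $i$ on $[t_j,t_j+\delta)$. Since $\pi_j=p_j$ on this interval, (R2) is preserved. The load of $i$ increases by at most $\delta$, and no other load in $I$ increases, so (R1) is preserved as well. This contradicts maximality.

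(2) If $x_{ij}>0$, then $h_j(s)=i$ for some $s\geq t_j-b_j$. For this $s$ we have $\pi_j(s)\geq p_j-\eps_j$, so (R2) yields $p_i^*+p_j\leq w_{ij}+\eps_i+\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $V$ is countable, we may choose $\eps_v>0$ with $\sum_vb_v\eps_v\leq\eps$. The pair provided by Theorem~\ref{thm:bip} satisfies
$$\gap(x,y)\leq\sum_{uv\in E}x_{uv}(\eps_u+\eps_v)=\sum_{v\in V}\ell_x(v)\eps_v\leq\eps.$$
The last assertion follows by taking $b\equiv1$ and using Proposition~\ref{prop:dual}.
\end{proof}

\begin{remark}
Let $b\equiv1$, and let $M$ and $y$ be as in the above proof. Increasing the weight of each edge of $M$ by its slack makes the gap zero. Hence every locally bounded weight function on a countable bipartite graph admits a strongly maximal matching after an arbitrarily small perturbation in $\ell^1(E)$.
\end{remark}

\section{Half-integral matchings in arbitrary graphs}

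\begin{convention}
In this section, $G$ is a countable graph, $b\equiv1$, and $w\leq W$ for some constant $W>0$.
\end{convention}

In the bipartite double cover of $G$, each vertex appears once as a good, with a price $p_v$, and once as a buyer, with a surplus $p^*_v$. If $u$ buys $v$ without error, the averaged cover $\frac12(p+p^*)$ still has slack $\frac12(g_v-g_u)$ on the edge $uv$, where $g:=p^*-p$. These terms cancel along cycles, but not along infinite paths. We will therefore construct prices with $p=p^*$.

\subsection{Prices and assignments}
For each $v\in V$, introduce an additional buyer $v^\circ$ with $N(v^\circ):=\{v\}$ and $w_{v^\circ v}:=0$. Set $R:=V\sqcup\{v^\circ\mid v\in V\}$. For $u\in V$, the set $N(u)\subseteq V$ keeps its meaning. A \emph{price vector} is a bounded map $p\colon V\to[0,\infty)$, and we set
$$p^*_u:=\sup\big(\{0\}\cup\{w_{uv}-p_v\mid v\in N(u)\}\big)\quad\text{for $u\in R$.}$$
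Thus $p^*_{v^\circ}=0$. When we compare $p^*$ with a price vector, or form $p^{**}$, we restrict $p^*$ to $V$. The following properties are immediate:
\begin{equation}\label{eq:star}
q\geq p-\delta\implies q^*\leq p^*+\delta\quad(\delta\geq0),\qquad\text{and}\qquad p^{**}\leq p.
\end{equation}

\begin{definition}
An \emph{assignment} is an injective map $c\colon V\to R$ with $v\in N(c(v))$ for all $v\in V$. For a price vector $p$, we set
$$\sigma_p(u,v):=p_v+p^*_u-w_{uv}\geq0\quad\text{for $v\in N(u)$,}\qquad\err(p,c):=\sum_{v\in V}\sigma_p(c(v),v).$$
A \emph{tolerance} is a family $\tau=(\tau_v)_{v\in V}$ of positive numbers with $|\tau|:=\sum_v\tau_v<\infty$. The pair $(p,c)$ is \emph{$\tau$-tight} if $\sigma_p(c(v),v)\leq\tau_v$ for all $v$, and $p_v=0$ whenever $c(v)=v^\circ$.
\end{definition}

\subsection{Reduction of the error}
We first show that a summable error can be made arbitrarily small by a uniformly small change of prices.

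\begin{lemma}\label{lem:clean}
Assume that $\err(p,c)\leq\eta<\infty$, and let $\tau$ be a tolerance. Then there is a $\tau$-tight pair $(p',c')$ with $p-\eta\leq p'\leq p$.
\end{lemma}
\begin{proof}
The set of assignments is complete for the metric $d(c,c'):=\sum_{c(v)\neq c'(v)}\tau_v$, because each coordinate of a Cauchy sequence is eventually constant. The function $\err(p,\cdot)$ is lower semicontinuous by Fatou's lemma. By Theorem~\ref{thm:Ekeland}, we may thus assume that
\begin{equation}\label{eq:ekeland}
\err(p,c'')\geq\err(p,c)-d(c,c'')\quad\text{for every assignment $c''$.}
\end{equation}
Consider the digraph on $V$ with an arc from $v$ to each $k\in N(c(v))\setminus\{v\}$, of length
$$a(v,k):=\sigma_p(c(v),v)-\sigma_p(c(v),k)-\tau_v.$$
Given a directed cycle $v_1,\dots,v_r,v_{r+1}=v_1$, apply \eqref{eq:ekeland} to the assignment obtained from $c$ by setting $c''(v_{t+1}):=c(v_t)$. This shows that every directed cycle has length at most $0$.

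Set $z_v:=(p_v-w_{c(v)v})^+$. Let $\lambda_v$ be the supremum, over all finite directed walks starting at $v$ (including the trivial one), of the length of the walk plus the value of $z$ at its last vertex. It suffices to consider walks without repeated vertices. Since $a(v,k)$ and $z_v$ are both at most $\sigma_p(c(v),v)$, we obtain
$$0\leq z_v\leq\lambda_v\leq\eta\qquad\text{and}\qquad\lambda_v\geq a(v,k)+\lambda_k.$$
Set $p':=(p-\lambda)^+$. Let $c'(v):=c(v)$ if $p'_v>0$, and $c'(v):=v^\circ$ otherwise. In the second case, $\sigma_{p'}(c'(v),v)=0$.

Assume that $p'_v>0$, and write $u:=c(v)$. From $\lambda_v\geq z_v$ we get $w_{uv}-p'_v\geq0$, and in particular $u\neq v^\circ$. For $k\in N(u)\setminus\{v\}$,
$$w_{uk}-p'_k\leq w_{uk}-p_k+\lambda_k=w_{uv}-p_v+a(v,k)+\tau_v+\lambda_k\leq w_{uv}-p'_v+\tau_v.$$
Hence $(p')^*_u\leq w_{uv}-p'_v+\tau_v$, as required.
\end{proof}

\subsection{Reduction of the difference between $p$ and $p^*$}

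\begin{prop}\label{prop:halve}
Let $D>0$, and let $\tau,\tau'$ be tolerances with $|\tau|\leq D/100$. Let $(p^0,c^0)$ be a $\tau$-tight pair with $p^0\leq(p^0)^*\leq p^0+D$. Then there is a $\tau'$-tight pair $(p^1,c^1)$ with
$$p^1\leq(p^1)^*\leq p^1+\tfrac34D\qquad\text{and}\qquad\|p^1-p^0\|\leq D.$$
\end{prop}
\begin{proof}
Set $\eta:=|\tau|$. We proceed in three steps.

\smallskip\noindent
\emph{Step 1: an auction.} Consider the pairs $(p,c)$ satisfying the following conditions for all $v\in V$:
\begin{enumerate}
\item[(A1)] $p_v\in p_v^0+\tau_v\ZZ_{\geq0}$ and $p_v\leq(p^0)^*_v$.
\item[(A2)] If $c(v)=v^\circ$, then $p_v=0$.
\item[(A3)] If $c(v)=u\in V$, then $\sigma_p(u,v)\leq\tau_u+\tau_v$ and $p_u+p_v\leq w_{uv}+\eta$.
\end{enumerate}
The pair $(p^0,c^0)$ is one of them, the last inequality following from $p^0_u\leq(p^0)^*_u\leq w_{uv}-p^0_v+\tau_v$. Write $(p,c)\preceq(p',c')$ if $p\leq p'$, and $c(v)=c'(v)$ whenever $p_v=p'_v$.

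Along a chain, each $p_v$ takes finitely many values by (A1), so $(p_v,c(v))$ is eventually constant. The limit agrees on any finite set of vertices with some member of the chain. As $p^*$ decreases along the chain, the limit again satisfies (A1)--(A3). By Zorn's lemma, there is a maximal pair $(p,c)$. Set $g:=p^*-p$ on $V$, so that $g\leq D$. We claim that
\begin{equation}\label{eq:high}
g_u>D/2\implies u\in c(V).
\end{equation}
Assume that $g_u>D/2$ and $u\notin c(V)$. As $p^*_u>0$, there is some $v\in N(u)$ with $w_{uv}-p_v\geq p^*_u-\tau_u$. Then
\begin{equation}\label{eq:room}
g_v\geq w_{uv}-p_u-p_v\geq g_u-\tau_u>D/2-\eta.
\end{equation}
Increase $p_v$ by $\tau_v$ and redefine $c(v):=u$. In the following verification, $p$ denotes the old prices. By \eqref{eq:room}, we have $p_v+\tau_v\leq p^*_v\leq(p^0)^*_v$ and $p_u+p_v+\tau_v\leq w_{uv}$. Together with the choice of $v$, this gives (A1)--(A3) at $v$. The only other inequality that could be affected is the last one in (A3), at a vertex $k$ with $c(k)=v$. There, (A3) and \eqref{eq:room} give
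$$w_{vk}-p_k\geq p^*_v-\eta>p_v+D/2-2\eta\geq p_v+\tau_v.$$
The new pair thus contradicts maximality, which proves \eqref{eq:high}.

Write $\sigma_v:=\sigma_p(c(v),v)$. By (A2) and (A3), we have $\sigma_v\leq\eta$ and $\sum_v\sigma_v\leq2\eta$. Moreover,
\begin{equation}\label{eq:mono}
c(v)=u\in V\implies g_v\geq w_{uv}-p_u-p_v=g_u-\sigma_v.
\end{equation}

\smallskip\noindent
\emph{Step 2: exchanging buyers and goods where $g$ is large.} The intervals $[g_v,\,g_v+\sigma_v+\sigma_{c(v)}]$, for $c(v)\in V$, have total length at most $4\eta$. Choose $\theta\in[D/2,D/2+5\eta]$ outside all of them, and set
$$H:=\{v\in V\mid g_v>\theta\},\qquad q:=\max(p,\,p^*-\theta).$$
By \eqref{eq:high}, we may define $c'(v):=c^{-1}(v)$ for $v\in H$, and $c'(v):=c(v)$ for $v\notin H$.

The map $c'$ is an assignment. Indeed, a failure of injectivity would provide $v\notin H$, $v'\in H$ and $k\in V$ with $c(v)=k$ and $c(k)=v'$. Then \eqref{eq:mono} would give $g_v\leq\theta<g_{v'}\leq g_v+\sigma_v+\sigma_k$, contrary to the choice of $\theta$.

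By \eqref{eq:star}, we have $q^*\leq\min(p^*,\,p+\theta)$ on $V$. This has two consequences. First,
\begin{equation}\label{eq:upper}
q^*-q\leq\min(g,\,2\theta-g)\leq\theta.
\end{equation}
Second, $\sigma_q(c'(v),v)\leq\sigma_v$ for $v\notin H$, while for $v\in H$ and $u=c^{-1}(v)$,
$$\sigma_q(u,v)\leq(p^*_v-\theta)+(p_u+\theta)-w_{uv}=\sigma_u.$$
Hence $\err(q,c')\leq4\eta$.

We next show that
\begin{equation}\label{eq:lower}
q\leq q^*+\eta.
\end{equation}
If $c'(v)=v^\circ$, then $q_v=0$. Otherwise, set $u:=c'(v)$. It suffices to check that $q_u+q_v\leq w_{uv}+\eta$. If $v\notin H$, then by (A3),
$$q_u+q_v=\max(p_u+p_v,\ p^*_u+p_v-\theta)\leq w_{uv}+\eta.$$
If $v\in H$, then $q_u\leq p_u+D-\theta$, because $g_u\leq D$ and $\theta\leq D$. Therefore
$$q_u+q_v\leq p_u+p^*_v+D-2\theta\leq w_{uv}+\sigma_u\leq w_{uv}+\eta.$$

\smallskip\noindent
\emph{Step 3: lowering the prices.} Set $q':=(q-\eta)^+$. Let $c''(v):=c'(v)$ if $q'_v>0$, and $c''(v):=v^\circ$ otherwise. By \eqref{eq:star}, we have $\err(q',c'')\leq\err(q,c')\leq4\eta$. Lemma~\ref{lem:clean} now provides a $\tau'$-tight pair $(p^1,c^1)$ with $q-5\eta\leq p^1\leq q'$. Using \eqref{eq:star}, \eqref{eq:upper} and \eqref{eq:lower}, we find
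$$p^1\leq q'\leq q^*\leq(p^1)^*\leq q^*+5\eta\leq p^1+\theta+10\eta\leq p^1+\tfrac34D.$$
Finally, $p^0\leq q\leq(p^0)^*\leq p^0+D$, so that $\|p^1-p^0\|\leq D$.
\end{proof}

\subsection{Uniform limits}
The assignments obtained by iterating Proposition~\ref{prop:halve} need not converge. The next lemma allows us to modify them so that they do.

\begin{lemma}\label{lem:freeze}
Let $p,p'$ be price vectors with $\|p-p'\|\leq\delta$, let $c,c'$ be assignments, and let $F\subseteq V$ be finite. Then there is an assignment $c''$ that agrees with $c$ on $F$ and satisfies
$$\err(p',c'')\leq\err(p,c)+\err(p',c')+2|F|\delta.$$
\end{lemma}
\begin{proof}
Draw an arc from $v$ to $v'$ whenever $c(v)=c'(v')$. Every vertex has in-degree and out-degree at most $1$. Let $K$ be the union of the components that meet $F$, and let $c''$ be equal to $c$ on $K$ and to $c'$ elsewhere. Then $c''$ is an assignment.

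Set $f:=(p')^*-p^*$ on $R$, so that $\|f\|\leq\delta$. For any $v\in V$,
$$\sigma_{p'}(c(v),v)-\sigma_{p'}(c'(v),v)=\sigma_p(c(v),v)-\sigma_p(c'(v),v)+f(c(v))-f(c'(v)).$$
Summing along a directed path $v_1,\dots,v_r$, the terms in $f$ telescope to $f(c(v_r))-f(c'(v_1))\leq2\delta$. Hence
$$\sum_{t=1}^r\sigma_{p'}(c(v_t),v_t)\leq\sum_{t=1}^r\sigma_p(c(v_t),v_t)+\sum_{t=1}^r\sigma_{p'}(c'(v_t),v_t)+2\delta.$$
The vertex set of each of the at most $|F|$ components of $K$ is an increasing union of such paths, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(p^k,c^k)_{k\geq1}$ be pairs such that $\err(p^k,c^k)\to0$ and $p^k\to y$ uniformly. Then for every $\eps>0$, there is an assignment $c$ with $\err(y,c)\leq3\eps$.
\end{lemma}
\begin{proof}
After passing to a subsequence, we may assume that $\err(p^k,c^k)\leq2^{-k}\eps$ and that $\|p^{k+1}-p^k\|\leq2^{-k}\eps/k$. Write $V=\bigcup_kF_k$, where the sets $F_k$ increase and $|F_k|\leq k$. Starting from $\tilde c^1:=c^1$, Lemma~\ref{lem:freeze} provides assignments $\tilde c^{k+1}$ that agree with $\tilde c^k$ on $F_k$ and satisfy
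$$\err(p^{k+1},\tilde c^{k+1})\leq\err(p^k,\tilde c^k)+2^{-k-1}\eps+2^{1-k}\eps.$$
All these errors are at most $3\eps$. The $\tilde c^k$ converge pointwise to an assignment $c$, and $(p^k)^*\to y^*$ by \eqref{eq:star}. We conclude by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Set $D_k:=(3/4)^kW$, and choose tolerances $\tau^k$ with $|\tau^k|\leq D_k/100$. Start from $p^0:=0$ and $c^0(v):=v^\circ$. Proposition~\ref{prop:halve} yields $\tau^k$-tight pairs $(p^k,c^k)$ with
$$p^k\leq(p^k)^*\leq p^k+D_k\qquad\text{and}\qquad\|p^{k+1}-p^k\|\leq D_k.$$
The $p^k$ converge uniformly to a price vector $y$ with $y=y^*$ on $V$. In particular, $y$ is a cover.

Let $\eps>0$. By Lemma~\ref{lem:limit}, there is an assignment $c$ with $\err(y,c)\leq\eps$. If $c(v)\in V$, then $\sigma_y(c(v),v)$ is the slack of the edge $\{v,c(v)\}$. If $c(v)=v^\circ$, then it equals $y_v$.

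Consider the digraph on $V$ with the arcs $(v,c(v))$, $c(v)\in V$. Its components are directed cycles and directed paths, finite or infinite. Let $x$ take the value $\frac12$ on the edges of the odd cycles. In every other component, give the value $1$ to alternate edges, so as to saturate all vertices except possibly the last vertex of a finite path. Let $x$ vanish on all remaining edges. Then $x$ is a packing, and every unsaturated vertex $v$ satisfies $c(v)=v^\circ$. Hence $\gap(x,y)\leq\err(y,c)\leq\eps$.
\end{proof}

\section{Exact duality for integer weights}
The following lemma adapts the usual rounding of a cover at a generic threshold.

\begin{lemma}\label{lem:round}
Let $G$ be a countable graph with integral weights, and let $x$ be a packing and $y$ a cover. Let $\eps_v\geq0$ satisfy $\sum_v\eps_v<\frac14$. Assume that $y_v\leq\eps_v$ for all unsaturated $v$, and that $y_u+y_v\leq w_{uv}+\eps_u+\eps_v$ whenever $x_{uv}>0$. Then there are maps $\alpha,\beta\colon V\to\ZZ_{\geq0}$, vanishing at the unsaturated vertices, such that $\alpha_u+\beta_v\geq w_{uv}$ for all adjacent $u,v$, with equality whenever $x_{uv}>0$.
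\end{lemma}
\begin{proof}
The set of $\theta\in(0,1)$ for which some number $y_v\pm\theta$ lies within distance $\eps_v$ of $\ZZ$ has measure at most $4\sum_v\eps_v<1$. Choose $\theta$ outside this set, and put $\alpha_v:=\lceil y_v-\theta\rceil$ and $\beta_v:=\lfloor y_v+\theta\rfloor$. These are nonnegative integers, and
$$y_v-\theta\leq\alpha_v<y_v-\theta+1-\eps_v,\qquad y_v+\theta-1<\beta_v<y_v+\theta-\eps_v.$$
The lower bounds give $\alpha_u+\beta_v>w_{uv}-1$ for all adjacent $u,v$. The upper bounds give $\alpha_u+\beta_v<w_{uv}+1$ when $x_{uv}>0$, and $\alpha_v,\beta_v<1$ when $v$ is unsaturated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
(1) Apply Theorem~\ref{thm:bip} with $\sum_v\eps_v<\frac14$, and then Lemma~\ref{lem:round}. The cover equal to $\alpha$ on $I$ and to $\beta$ on $J$ has zero gap with $x$.

(2) Take $x$ and $y$ from Theorem~\ref{thm:B}, with $\gap(x,y)<\frac1{16}$. Let $\eps_v$ be the sum of the slacks of the edges $e\ni v$ with $x_e>0$, increased by $y_v$ if $v$ is unsaturated. As $x$ is half-integral, $\sum_v\eps_v\leq4\gap(x,y)<\frac14$. By Lemma~\ref{lem:round}, $\frac12(\alpha+\beta)$ is a cover having zero gap with $x$.
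\end{proof}

\section{Failure of approximate duality in rank three}
Ahlswede and Khachatrian \cite{AK96} found a hypergraph with finite edges of unbounded size that has no strongly maximal matching. Hollom and Randall Shaw \cite{HR25} obtained examples with edges of size three. These results concern integral matchings. The construction below, which also imitates large edges by chains of small ones, excludes every fractional matching of finite defect.

For each $n\geq1$, take a block $B_n$ of $2n+2$ vertices $u^n_t,v^n_t$, $0\leq t\leq n$. The edges \emph{of level $n$} are the pairs and the triples
$$\{v^n_{t-1},u^n_t\}\quad(1\leq t\leq n)\qquad\text{and}\qquad\{u^n_t,v^n_t,u^m_0\}\quad(0\leq t\leq n,\ m\neq n).$$
We call $m$ the \emph{target} of such a triple. Adding a new private vertex to each pair makes the hypergraph $3$-uniform without changing the packings or their defects. We may thus work with the hypergraph as it stands.

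\begin{proof}[Proof of Theorem~\ref{thm:D}]
Assume for a contradiction that some packing $x$ has finite defect. By Proposition~\ref{prop:dual}, there is a cover $y$ with $\gap(x,y)<\infty$. Replacing $y$ by $\min(y,1)$, we may assume that $y\leq1$. Set $q_m:=y_{u^m_0}$ and $Y_n:=\sum_{v\in B_n}y_v$.

Let $a_n$ and $r_n$ be the total values of $x$ on the triples and on the pairs of level $n$, respectively. Let $s_m\leq1$ be its total value on the triples with target $m$. Let $P_n$ be the sum of $x_eq_m$ over the triples $e$ of level $n$, where $m$ is the target of $e$. Then
\begin{equation}\label{eq:balance}
\sum_na_n=\sum_ms_m\qquad\text{and}\qquad\sum_nP_n=\sum_mq_ms_m.
\end{equation}
The edges of level $n$ and the vertices of $B_n$ contribute to $\gap(x,y)$ the nonnegative amount
$$\Gamma_n=Y_n+P_n-q_ns_n-a_n-r_n,$$
and $\sum_n\Gamma_n<\infty$.

Summing the loads of $u^n_0,\dots,u^n_n$ gives the first of the inequalities
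\begin{equation}\label{eq:count}
a_n+r_n+s_n\leq n+1\qquad\text{and}\qquad a_n+r_n\leq n+\frac{a_n}{n+1}.
\end{equation}
For the second, fix $t$. The $n$ vertices $v^n_0,\dots,v^n_{t-1},u^n_{t+1},\dots,u^n_n$ meet every edge of level $n$ except the triples containing $v^n_t$. It remains to average over $t$. We now distinguish two cases.

\smallskip\noindent
\emph{Case 1: $\liminf_mq_m=0$.} Since $y$ covers the triples, we have $y_{u^n_t}+y_{v^n_t}\geq1$ for all $n$ and $t$. Thus $Y_n\geq n+1$. The first inequality in \eqref{eq:count} gives $\Gamma_n\geq P_n+(1-q_n)s_n$. By \eqref{eq:balance}, it follows that
$$\sum_na_n=\sum_ns_n\leq\sum_n\Gamma_n<\infty.$$
The second inequality in \eqref{eq:count} gives $\Gamma_n\geq1-s_n-a_n$, and the right-hand side tends to $1$. This is a contradiction.

\smallskip\noindent
\emph{Case 2: $\liminf_mq_m>0$.} Choose $\gamma>0$ such that $F:=\{m\mid q_m<\gamma\}$ is finite. Let $a'_n$ be the total value of $x$ on the triples of level $n$ with target in $F$. Then $\sum_na'_n\leq|F|$ and $P_n\geq\gamma(a_n-a'_n)$. Since $y$ covers the pairs, $Y_n\geq n+q_n$. The second inequality in \eqref{eq:count} therefore gives
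$$\Gamma_n\geq P_n-\frac{a_n}{n+1}\geq\frac\gamma2a_n-\gamma a'_n\qquad\text{for $n+1\geq2/\gamma$.}$$
Hence $\sum_na_n=\sum_ns_n<\infty$, and so $\ell_x(u^n_0)\leq a_n+s_n\to0$. The terms $q_n(1-\ell_x(u^n_0))$ of $\gap(x,y)$ are then at least $\gamma/2$ for all large $n$. This is again a contradiction.
\end{proof}

\end{document}
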